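\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of asymptotic orthogonality]{A short proof of Kazhdan--Yom Din asymptotic orthogonality for $K$-finite matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semisimple Lie group, tempered representation, asymptotic Schur orthogonality}
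\subjclass{22E46, 22D10}

\begin{abstract}
Aubert and La Rosa proved that the $K$-finite matrix coefficients of an irreducible tempered representation of a connected semisimple Lie group with finite centre satisfy the asymptotic Schur orthogonality relations conjectured by Kazhdan and Yom Din. We give a short proof which uses no asymptotic expansions. It rests on two integrations by parts. One, on the Weyl chamber, shows that the relevant limits exist. The other, on the group, shows that they are invariant under the Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected semisimple Lie group with finite centre, $\fg$ is its Lie algebra, $K$ is a maximal compact subgroup and $dg$ is a Haar measure. For a unitary representation $(\pi,H)$ of $G$, we write $H_K$ for the subspace of $K$-finite vectors and
\[
\phi_{v,w}(g):=\langle\pi(g)v,w\rangle\qquad(v,w\in H)
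\]
for the matrix coefficients. Any norm on $\fg$ determines a radius function and a family of balls:
\[
\rr(g):=\log\max\{\|\Ad(g)\|_{\op},\|\Ad(g^{-1})\|_{\op}\},\qquad
G_{<r}:=\{g\in G\mid\rr(g)<r\}.
\]

D.~Kazhdan and A.~Yom Din \cite{KYD} conjectured that Schur's orthogonality relations extend from square-integrable to tempered representations, provided one integrates over $G_{<r}$ and divides by a suitable power of $r$. They stated the conjecture over every local field and proved it for $K$-finite vectors over the non-Archimedean ones. Over the Archimedean ones, they showed that for non-zero $v,w\in H_K$
\begin{equation}\label{growth}
\int_{G_{<r}}|\phi_{v,w}(g)|^2\,dg\sim C(v,w)\,r^{\mathbf d(\pi)}\qquad(r\to\infty),
\end{equation}
with an undetermined constant $C(v,w)>0$ \cite[Theorem 1.7]{KYD}. Earlier, K.~Ankabout \cite{An} had obtained orthogonality relations of this kind under a regularity assumption on the infinitesimal character. The Archimedean $K$-finite case was settled by A.-M.~Aubert and A.~F.~La Rosa, and it is their theorem that we prove again here.

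\begin{thm}[Aubert--La Rosa \cite{ALR}]\label{main}
For every irreducible tempered unitary representation $(\pi,H)$ of $G$, there are $\mathbf d(\pi)\in\mathbb Z_{\geq0}$ and $\mathbf f(\pi)\in\R_{>0}$ such that
\[
\lim_{r\to\infty}\frac1{r^{\mathbf d(\pi)}}\int_{G_{<r}}\phi_{v_1,v_2}(g)\overline{\phi_{v_3,v_4}(g)}\,dg
=\frac1{\mathbf f(\pi)}\langle v_1,v_3\rangle\overline{\langle v_2,v_4\rangle}
\]
whenever $v_1,v_2,v_3,v_4\in H_K$.
\end{thm}

\begin{rem}
The theorem implies \eqref{growth}, so its exponent is necessarily the integer $\mathbf d(\pi)$ of \cite{KYD} and \cite{ALR}. For compact $G$ it is classical, with $\mathbf d(\pi)=0$. We assume from now on that $G$ is not compact.
\end{rem}

The general plan is that of \cite[Section 4.1]{KYD} and \cite{ALR}: show that the limit exists, show that it is an invariant form, and apply Schur's lemma. Since $G$ does not act on $H_K$, invariance has to be understood infinitesimally. Write $D(v_1,v_2,v_3,v_4)$ for the limit, and $Xv$ for the action of $X\in\fg$ on $v\in H_K$. The statement to which most of \cite{ALR} is devoted is the following.

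\begin{prop}\label{inv}
If $X\in\fg$ and $v_1,v_2,v_3,v_4\in H_K$, then
\[
D(Xv_1,v_2,v_3,v_4)+D(v_1,v_2,Xv_3,v_4)=0.
\]
\end{prop}

Aubert and La Rosa take \eqref{growth} as given and compute $D$ from the asymptotic expansions of matrix coefficients along the standard parabolic subgroups. They show that the leading terms are smooth vectors in the regular representations of certain reductive subgroups, and turn them, by Frobenius reciprocity, into intertwining operators with values in unitarily induced representations.

Our main observation is that there is no need to compute $D$. Put $F=\phi_{v_1,v_2}\overline{\phi_{v_3,v_4}}$. If the sum in Proposition \ref{inv} were non-zero, then $\int_{G_{<r}}XF\,dg$ would grow like $r^{\mathbf d(\pi)}$, and its primitive in $r$ like $r^{\mathbf d(\pi)+1}$. But this primitive is the integral of $XF$ against the Lipschitz function $\max\{r-\rr,0\}$, and an integration by parts shows that it is $O(r^{\mathbf d(\pi)})$. This is an infinitesimal counterpart of the F\o lner-type argument of \cite[Proposition 2.3]{KYD}.

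We also dispense with \eqref{growth}, which is proved in \cite{KYD} by means of asymptotic expansions. Another integration by parts shows that $\int_Ge^{-s\rr}|\phi_{v,w}|^2\,dg$ is meromorphic at $s=0$, and Karamata's Tauberian theorem then gives the existence of the limits. The differential relations that we use for this come from Jacquet modules, by the method of Casselman and Wallach (see \cite{CM} and \cite[Chapter 4]{Wal}). In the non-Archimedean setting, recurrence relations on cones play a comparable role in \cite{AGKS}.

The article is arranged as follows.

\medskip
\noindent\textbf{Section \ref{sec:2}:} We state the classical results on which the proof depends. No result of \cite{KYD} or \cite{ALR} is among them.

\medskip
\noindent\textbf{Section \ref{sec:3}:} We prove that the limits exist (Proposition \ref{exist}). A reader who grants \eqref{growth}, as is done in \cite{ALR}, can omit this section and everything in Section \ref{sec:2} after Corollary \ref{schur}.

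\medskip
\noindent\textbf{Section \ref{sec:4}:} We prove Proposition \ref{inv} and deduce Theorem \ref{main}.

\section{Recollections on classical results}\label{sec:2}

For the rest of the article, $(\pi,H)$ is an irreducible tempered unitary representation of $G$. Inner products and sesquilinear forms are linear in the first variable. For $X\in\fg$ and $F\in C^\infty(G)$ we put $XF(g):=\frac{d}{dt}F(g\exp tX)|_{t=0}$, so that $X\phi_{v,w}=\phi_{Xv,w}$ when $v$ is smooth.

\begin{thm}[Harish-Chandra]\label{adm}
The $K$-isotypic components of $H$ are finite-dimensional and consist of smooth vectors, and $H_K$ is an irreducible $(\fg,K)$-module.
\end{thm}
\begin{proof}
See \cite[Theorems 3.4.10 and 3.4.11]{Wal}.
\end{proof}

The following standard form of Schur's lemma is also the one used in \cite{ALR}.

\begin{cor}\label{schur}
Let $B$ be a sesquilinear form on $H_K$ with $B(Xv,w)+B(v,Xw)=0$ for all $X\in\fg$ and $v,w\in H_K$. Then $B$ is a scalar multiple of $\langle\cdot,\cdot\rangle$.
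\end{cor}
\begin{proof}
Any two vectors of $H_K$ lie in a finite-dimensional $K$-stable subspace, and $K$ is connected, so $B$ is $K$-invariant. Distinct isotypic components are therefore $B$-orthogonal. As they are finite-dimensional, $B(v,w)=\langle Tv,w\rangle$ for an endomorphism $T$ of $H_K$ which preserves each of them. In particular, $T$ has an eigenvalue. Both forms being invariant, $T$ commutes with $\fg$ and $K$, so the corresponding eigenspace is all of $H_K$.
\end{proof}

Let $\theta$ be the Cartan involution attached to $K$, let $\fa$ be a maximal abelian subspace of its $(-1)$-eigenspace in $\fg$, and put $n:=\dim\fa$. Choose a system $\Delta^+$ of positive restricted roots. We write $\fg_\beta$ for the root spaces, $\overline{\fa^+}$ for the closed positive chamber, and $\rho:=\frac12\sum_{\beta\in\Delta^+}(\dim\fg_\beta)\beta$. For a suitable Lebesgue measure $dY$ on $\fa$ and every measurable $F\geq0$ on $G$,
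\begin{equation}\label{KAK}
\int_GF(g)\,dg=\int_{\overline{\fa^+}}\Omega(Y)\int_{K\times K}F(k_1\exp(Y)k_2)\,dk_1\,dk_2\,dY,
\end{equation}
where $\Omega:=e^{2\rho}\prod_{\beta\in\Delta^+}(1-e^{-2\beta})^{\dim\fg_\beta}$; see \cite[Lemma 2.4.2]{Wal}.

\begin{thm}[Casselman]\label{cass}
If $V$ is an admissible finitely generated $(\fg,K)$-module and $Q=M_QA_QN_Q$ is a parabolic subgroup of $G$, then the $(\mathfrak m_Q\oplus\fa_Q,K\cap M_Q)$-module $V/\mathfrak n_QV$ is admissible.
\end{thm}
\begin{proof}
This is part of \cite[Lemma 4.3.1]{Wal}.
\end{proof}

\begin{cor}\label{locfin}
Let $Y\in\overline{\fa^+}$ and put $\fu_Y:=\bigoplus_{\beta\in\Delta^+,\ \beta(Y)>0}\fg_{-\beta}$. For each $v\in H_K$, the vectors $v,Yv,Y^2v,\dots$ span a finite-dimensional space modulo $\fu_YH_K$.
\end{cor}
\begin{proof}
We have $\fu_Y=\mathfrak n_Q$ for a parabolic subgroup $Q$ such that $M_QA_Q$ is the centraliser of $Y$. Since $Y$ commutes with $K\cap M_Q$, it preserves the isotypic components of $H_K/\fu_YH_K$. These are finite-dimensional by Theorems \ref{adm} and \ref{cass}.
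\end{proof}

Temperedness enters only through the next estimate.

\begin{thm}\label{decay}
There is an integer $N$, depending only on $G$, such that for all $v,w\in H_K$
\[
\sup_{Y\in\overline{\fa^+}}\ e^{\rho(Y)}(1+\|Y\|)^{-N}|\phi_{v,w}(\exp Y)|<\infty.
\]
\end{thm}
\begin{proof}
By \cite[Theorem 2]{CHH}, $|\phi_{v,w}|$ is bounded by a multiple of Harish-Chandra's function $\Xi$, for which the estimate is \cite[Theorem 4.5.3]{Wal}.
\end{proof}

\begin{thm}[Karamata]\label{karamata}
Let $\mu$ be a positive Borel measure on $[0,\infty)$, let $C>0$ and let $d\in\mathbb Z_{\geq0}$. If $\int e^{-sx}\,d\mu(x)\sim Cs^{-d}$ as $s\to0^+$, then $\mu([0,r))\sim Cr^d/d!$ as $r\to\infty$.
\end{thm}
\begin{proof}
See \cite[Section XIII.5, Theorem 2]{Fe}.
\end{proof}

\section{Asymptotic behaviour of matrix coefficients}\label{sec:3}

\subsection{Laplace transforms on an orthant}

We say that a function of $s>0$ is \textbf{meromorphic at $0$} if it agrees, for small $s$, with a function meromorphic in a complex neighbourhood of $0$. The next lemma is a variant of the usual continuation of the Gamma function. We write $\partial_i:=\partial/\partial t_i$.

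\begin{lem}\label{laplace}
Let $\cF$ be a vector space of smooth functions on $\R^n$ such that:
\begin{enumerate}
\item $\cF$ is stable under each $\partial_i$ and under multiplication by each $e^{-t_i}$;
\item every $f\in\cF$ has at most polynomial growth on $\R^n_{\geq0}$;
\item for every $f\in\cF$ and every $i$, there is a non-zero polynomial $p$ with $p(\partial_i)f\in e^{-t_i}\cF$.
\end{enumerate}
Let $c_1,\dots,c_n>0$. Then, for every $f\in\cF$, the function
\[
Lf(s):=\int_{\R^n_{\geq0}}e^{-s(c_1t_1+\dots+c_nt_n)}f(t)\,dt
\]
is meromorphic at $0$.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ the function $Lf$ is constant. For $n\geq1$, integration by parts gives
\[
L(\partial_if)(s)=c_is\,Lf(s)-L(f|_{t_i=0})(s),
\]
where the last transform is taken in the remaining $n-1$ variables. The restrictions to $t_i=0$ of the elements of $\cF$ again satisfy (1)--(3), so the last term is meromorphic at $0$. By iteration, so is $L(p(\partial_i)f)(s)-p(c_is)Lf(s)$, for any polynomial $p$. Call $f$ \emph{good} if $Lf$ is meromorphic at $0$. Dividing by $p(c_is)$, we see that $f\in\cF$ is good as soon as $p(\partial_i)f$ is good for some $i$ and some $p\neq0$.

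Put $\cF_i:=e^{-t_1-\dots-t_i}\cF\subset\cF$ for $0\leq i\leq n$. The elements of $\cF_n$ are good, because by (2) their transforms converge and are holomorphic near $s=0$. If $f\in\cF_{i-1}$, then $p(\partial_i)f\in\cF_i$ for some $p\neq0$, by (3) and because $\partial_i$ commutes with multiplication by $e^{-t_1-\dots-t_{i-1}}$. By descending induction on $i$, all elements of $\cF_0=\cF$ are good.
\end{proof}

Now let $Y_1,\dots,Y_n$ be a basis of $\fa$ contained in $\overline{\fa^+}$, scaled so that each number $\beta(Y_i)$, for $\beta\in\Delta^+$, is either $0$ or at least $1$. We identify $t\in\R^n$ with $Y=\sum t_iY_i\in\fa$.

\begin{lem}\label{space}
Let $\cF$ be the span of the functions
\begin{equation}\label{gen}
Y\longmapsto e^{(2\rho-\gamma)(Y)}\,\phi_{v_1,v_2}(\exp Y)\,\overline{\phi_{v_3,v_4}(\exp Y)},
\end{equation}
where $v_1,\dots,v_4\in H_K$ and $\gamma\in\fa^*$ is non-negative on $Y_1,\dots,Y_n$. Then $\cF$ satisfies conditions (1)--(3) of Lemma \ref{laplace}.
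\end{lem}
\begin{proof}
Condition (2) follows from Theorem \ref{decay}. Fix $i,\gamma,v_2,v_4$ and denote the function \eqref{gen} by $f_{v_1,v_3}$. Multiplication by $e^{-t_i}$ replaces $\gamma$ by $\gamma+t_i$, and
\begin{equation}\label{der}
\partial_if_{v_1,v_3}=(2\rho-\gamma)(Y_i)\,f_{v_1,v_3}+f_{Y_iv_1,v_3}+f_{v_1,Y_iv_3}.
\end{equation}
This gives (1).

Let $\beta\in\Delta^+$ satisfy $\beta(Y_i)>0$, so that $\beta-t_i$ is non-negative on $Y_1,\dots,Y_n$. For $X\in\fg_{-\beta}$ and $v,w\in H_K$, we have
\[
\phi_{Xv,w}(\exp Y)=e^{-\beta(Y)}\langle X\pi(\exp Y)v,w\rangle=-e^{-\beta(Y)}\phi_{v,Xw}(\exp Y).
\]
Hence $f_{v_1,v_3}\in e^{-t_i}\cF$ whenever $v_1$ or $v_3$ lies in $\fu_{Y_i}H_K$. By Corollary \ref{locfin}, it follows that for any $v_1,v_3\in H_K$ the functions $f_{Y_i^av_1,Y_i^bv_3}$, with $a,b\geq0$, span a finite-dimensional space modulo $e^{-t_i}\cF$. By \eqref{der} and linearity, so do the derivatives $f,\partial_if,\partial_i^2f,\dots$ of any $f\in\cF$. A linear dependence among them modulo $e^{-t_i}\cF$ gives (3).
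\end{proof}

\subsection{Existence of the limits}

\begin{prop}\label{exist}
There is $d\in\mathbb Z_{\geq0}$ such that
\[
\lim_{r\to\infty}\frac1{r^d}\int_{G_{<r}}|\phi_{v,w}(g)|^2\,dg
\]
exists and is finite for all $v,w\in H_K$, and is non-zero for some $v,w\in H_K$.
\end{prop}
\begin{proof}
A change of norm on $\fg$ changes $\rr$ by a bounded function. As the integrand is non-negative, this does not affect the statement. We may therefore take $\|X\|^2=-\kappa(X,\theta X)$, with $\kappa$ the Killing form. Then $\Ad(K)$ acts by isometries and $\ad Y$ is symmetric for $Y\in\fa$, so
\[
\rr(k_1\exp(Y)k_2)=\ell(Y):=\max_{\beta\in\Delta^+}\beta(Y)\qquad(k_1,k_2\in K,\ Y\in\overline{\fa^+}).
\]
Note that $\ell>0$ on $\overline{\fa^+}\setminus\{0\}$.

Let $v,w\in H_K$ be non-zero. By \eqref{KAK}, for $s>0$,
\[
Z(s):=\int_Ge^{-s\rr(g)}|\phi_{v,w}(g)|^2\,dg=\int_{\overline{\fa^+}}e^{-s\ell(Y)}f(Y)\,dY,
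\]
where
\[
f(Y):=\Omega(Y)\int_{K\times K}|\phi_{\pi(k_2)v,\pi(k_1^{-1})w}(\exp Y)|^2\,dk_1\,dk_2.
\]
Expand the product defining $\Omega$, and write $\pi(k_2)v$ and $\pi(k_1^{-1})w$ in a basis of a finite-dimensional $K$-stable subspace. This exhibits $f$ as a finite linear combination of functions \eqref{gen} in which $\gamma$ is a sum, possibly empty, of positive roots. By Theorem \ref{decay}, $f(Y)=O((1+\|Y\|)^{2N})$ on $\overline{\fa^+}$. Thus $Z(s)$ is finite, and $Z(s)=O(s^{-2N-n})$ as $s\to0^+$.

The hyperplanes $\beta=\beta'$, for distinct $\beta,\beta'\in\Delta^+$, cut $\overline{\fa^+}$ into polyhedral cones on which $\ell$ is linear. Triangulating them, we write $\overline{\fa^+}$ as a finite union of cones, overlapping in null sets, each of which is spanned by a basis $Y_1,\dots,Y_n$ of $\fa$. We scale each basis as above. On such a cone, $\ell=\sum c_it_i$ with $c_i=\ell(Y_i)>0$. Applying Lemmas \ref{laplace} and \ref{space} to each cone, we find that $Z$ is meromorphic at $0$.

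Since $\pi$ is irreducible, $\phi_{v,w}$ is not identically zero, so $Z$ is positive and non-increasing on $(0,\infty)$. The leading term of its Laurent series is therefore $Cs^{-d(v,w)}$, with $C>0$ and with an integer $0\leq d(v,w)\leq2N+n$. Theorem \ref{karamata}, applied to the image of the measure $|\phi_{v,w}|^2dg$ under $\rr$, gives
\[
\int_{G_{<r}}|\phi_{v,w}(g)|^2\,dg\sim\frac{C}{d(v,w)!}\,r^{d(v,w)}.
\]
We take for $d$ the largest of the integers $d(v,w)$.
\end{proof}

\section{Asymptotic orthogonality}\label{sec:4}

Let $d$ be as in Proposition \ref{exist}. Polarising first in $(v_1,v_3)$ and then in $(v_4,v_2)$, we see that
\[
D(v_1,v_2,v_3,v_4):=\lim_{r\to\infty}\frac1{r^d}\int_{G_{<r}}\phi_{v_1,v_2}(g)\overline{\phi_{v_3,v_4}(g)}\,dg
\]
exists for all $v_1,v_2,v_3,v_4\in H_K$. It is not identically zero.

The function $\rr$ is continuous and non-negative. It is proper, because $\Ad$ has finite kernel and closed image in $\mathrm{GL}(\fg)$. Directly from its definition,
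\begin{equation}\label{length}
\rr(g^{-1})=\rr(g),\qquad\rr(gh)\leq\rr(g)+\rr(h),\qquad\rr(\exp X)\leq\|\ad X\|_{\op}.
\end{equation}
These properties and the unimodularity of $G$ are all that the next lemma requires.

\begin{lem}\label{parts}
For $F\in C^\infty(G)$, $X\in\fg$ and $r>0$, we have
\[
\left|\int_0^r\int_{G_{<u}}XF(g)\,dg\,du\right|\leq\|\ad X\|_{\op}\int_{G_{<r+1}}|F(g)|\,dg.
\]
\end{lem}
\begin{proof}
The function $\chi:=\max\{r-\rr,0\}$ is continuous and compactly supported. By Fubini's theorem, the double integral equals $\int_G\chi\cdot XF\,dg$. For $t\neq0$, the right invariance of $dg$ gives
\[
\int_G\chi(g)\,\frac{F(g\exp tX)-F(g)}t\,dg=\int_G\frac{\chi(g\exp(-tX))-\chi(g)}t\,F(g)\,dg.
\]
By \eqref{length}, the difference quotient on the right has absolute value at most $\|\ad X\|_{\op}$, and it vanishes outside $G_{<r+1}$ once $|t|\,\|\ad X\|_{\op}\leq1$. The one on the left tends to $XF$ uniformly on the support of $\chi$ as $t\to0$. The inequality follows.
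\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Let $\delta$ be the sum in the statement and put $F:=\phi_{v_1,v_2}\overline{\phi_{v_3,v_4}}$. Since
\[
XF=\phi_{Xv_1,v_2}\overline{\phi_{v_3,v_4}}+\phi_{v_1,v_2}\overline{\phi_{Xv_3,v_4}},
\]
we have $\int_{G_{<u}}XF\,dg=(\delta+o(1))u^d$ as $u\to\infty$. The left-hand side in Lemma \ref{parts} is therefore
\[
\Bigl(\frac{|\delta|}{d+1}+o(1)\Bigr)r^{d+1}.
\]
The right-hand side is $O(r^d)$, by the Cauchy--Schwarz inequality and Proposition \ref{exist}. Hence $\delta=0$.
\end{proof}

What remains is the classical argument for square-integrable representations, as in \cite{KYD} and \cite{ALR}.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a unit vector $v_0\in H_K$. By Proposition \ref{inv} and Corollary \ref{schur}, the form $D(\cdot,v_2,\cdot,v_4)$ is a multiple of the inner product, so
\begin{equation}\label{half}
D(v_1,v_2,v_3,v_4)=\langle v_1,v_3\rangle\,D(v_0,v_2,v_0,v_4).
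\end{equation}
The substitution $g\mapsto g^{-1}$ preserves $G_{<r}$ and $dg$, and $\phi_{v,w}(g^{-1})=\overline{\phi_{w,v}(g)}$. Using this and then \eqref{half} again, we obtain
\[
D(v_0,v_2,v_0,v_4)=\overline{D(v_2,v_0,v_4,v_0)}=c\,\overline{\langle v_2,v_4\rangle},
\]
where $c:=D(v_0,v_0,v_0,v_0)\geq0$. Therefore
\[
D(v_1,v_2,v_3,v_4)=c\,\langle v_1,v_3\rangle\overline{\langle v_2,v_4\rangle}.
\]
As $D$ is not identically zero, $c>0$. The theorem holds with $\mathbf d(\pi):=d$ and $\mathbf f(\pi):=1/c$.
\end{proof}

\end{document}
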